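\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Almost intersecting families: the complete range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $k$-subsets of an $n$-set is \emph{almost intersecting} if it contains two disjoint sets, but no member is disjoint from two others. Frankl and Kupavskii proved that for $n>(2+o(1))k$ such a family has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+2$ members. We show that for all $n>2k\ge 6$ the maximum size is the larger of this number and $\binom{2k}{k}$, and we find all extremal families. In particular, their bound holds whenever $k\ge4$ and $n\ge 2k+2$. We also find the exact maximum for every prescribed number of disjoint pairs. If a member may be disjoint from $s$ others, we prove the corresponding sharp bound in a range of $s$ that is optimal up to an absolute constant factor.
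\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$, and $\binom Xk$ stands for the family of all $k$-subsets of $X$. A family is \emph{intersecting} if no two of its members are disjoint, and it is a \emph{star} if some element lies in all its members. We put $\cF(x)=\{F\setminus\{x\}:x\in F\in\cF\}$ and $\cF(\bar x)=\{F\in\cF:x\notin F\}$. Unless stated otherwise, $n>2k\ge6$.

By the Erd\H os--Ko--Rado Theorem \cite{EKR}, an intersecting family $\cF\subset\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members. To state what happens when stars are excluded, define
\[
\cB=\Big\{B\in\tbinom{[n]}k:1\in B,\ B\cap[2,k+1]\ne\emptyset\Big\}\cup\{[2,k+1]\}
\]
and $\cT=\{T\in\binom{[n]}k:|T\cap[3]|\ge2\}$.

\begin{theorem}[\cite{HM}]\label{th:HM}
If $\cF\subset\binom{[n]}k$ is intersecting and is not a star, then
\[
|\cF|\le|\cB|=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1 .
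\]
In the case of equality $\cF$ is isomorphic to $\cB$, or $k=3$ and $\cF$ is isomorphic to~$\cT$.
\end{theorem}

\begin{definition}
Let $s\ge1$. A family $\cF$ is \emph{$s$-almost intersecting} if it is not intersecting and each of its members is disjoint from at most $s$ members. For $s=1$ it is called \emph{almost intersecting}.
\end{definition}

\begin{example}
Let $s\le\binom{n-k-1}{k-1}$. Add to $\cB$ any $s$ sets of size $k$ that contain $1$ and miss $[2,k+1]$. The result is $s$-almost intersecting and has size $|\cB|+s$. We call such families, and their isomorphic copies, \emph{standard}. For $s=1$ there is only one up to isomorphism, denoted by $\cB^+$.
\end{example}

The family $\binom{[2k]}k$ is also almost intersecting. Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi \cite{GLPPS} showed that it has maximum size for $n=2k+1$, and that the Erd\H os--Ko--Rado bound holds for almost intersecting families when $n\ge2k+2$. Frankl and Kupavskii obtained the exact answer for larger~$n$.

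\begin{theorem}[\cite{FK1}]
Up to isomorphism, $\cB^+$ is the unique largest almost intersecting family in $\binom{[n]}k$ if $k=3$, $n\ge13$, or $k\ge4$, $n\ge3k+3$, or $k\ge10$, $n>2k+2\sqrt k+4$.
\end{theorem}

They also noted that $\binom{[4]}2$ is the only extremal family for $k=2$. Our main result settles all the remaining cases.

\begin{theorem}\label{th:main}
Let $n>2k\ge6$ and let $\cF\subset\binom{[n]}k$ be almost intersecting. Then
\begin{equation}\label{eq:main}
|\cF|\le\max\left\{\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+2,\ \binom{2k}k\right\}.
\end{equation}
Up to isomorphism, the families attaining equality are
\begin{itemize}
\item[\rm(i)] $\cB^+$, if $k\ge4$, $n\ge2k+2$, or if $k=3$, $n\ge10$;
\item[\rm(ii)] $\cB^+$ and $\binom{[6]}3$, if $k=3$, $n=9$;
\item[\rm(iii)] $\binom{[2k]}k$, if $n=2k+1$, or if $k=3$, $n=8$.
\end{itemize}
\end{theorem}

The two extremal families are the ends of a sequence. As observed in \cite{FK1}, the number $\ell$ of disjoint pairs in an almost intersecting family is at most $\binom{2k-1}{k-1}$.

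\begin{example}\label{ex:E}
Let $1\le\ell\le\binom{2k-1}{k-1}$, let $Y=[2,2k]$, and let $\cC_\ell$ consist of the first $\ell$ members of $\binom Y{k-1}$ in the colexicographic order. The family $\cE_\ell$ consists of the sets $\{1\}\cup C$ and $Y\setminus C$ for $C\in\cC_\ell$, together with all $k$-sets that contain $1$ and meet every $Y\setminus C$, $C\in\cC_\ell$. It is almost intersecting and has exactly $\ell$ disjoint pairs. The first of these families is isomorphic to $\cB^+$, and the last one is $\binom{[2k]}k$.
\end{example}

Write $\ell=\binom{a_{k-1}}{k-1}+\dots+\binom{a_t}{t}$ with $a_{k-1}>\dots>a_t\ge t\ge1$. This representation is unique. Define
\[
\sigma(\ell)=\sum_{i=t}^{k-1}\binom{a_i+n-2k}{i}.
\]

\begin{theorem}\label{th:ell}
If $\cF\subset\binom{[n]}k$ is almost intersecting and has exactly $\ell$ disjoint pairs, then
\begin{equation}\label{eq:ell}
|\cF|\le|\cE_\ell|=\binom{n-1}{k-1}-\sigma(\ell)+2\ell .
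\end{equation}
\end{theorem}

Let us turn to general $s$. Taherkhani \cite{T} showed that the standard families are the largest ones when $n$ is large. Liu, Wang and Yao \cite{LWY}, who treat $t$-intersections as well, proved this for $n\ge8k^2+6ks^{1/(k-2)}$. Denote by $\cF_0$ the family of those members of $\cF$ that meet all members of $\cF$. The bound $|\cF\setminus\cF_0|\le s\binom{2k}k$ is known (see \cite{SW1,LWY}). We extend \eqref{eq:main} as follows.

\begin{theorem}\label{th:s}
If $\cF\subset\binom{[n]}k$ is $s$-almost intersecting, then
\begin{equation}\label{eq:s}
|\cF|\le\max\left\{|\cB|+s,\ s\binom{2k}k\right\}.
\end{equation}
If equality holds and $s<\binom{n-k-2}{k-2}$, then either $\cF$ is standard, or $\cF_0=\emptyset$ and $|\cF|=s\binom{2k}k$.
\end{theorem}

For large $k$, the term $s\binom{2k}k$ can be dropped in a much wider range.

\begin{theorem}\label{th:range}
There are absolute constants $c,C>0$ such that every $s$-almost intersecting family $\cF\subset\binom{[n]}k$ satisfies
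\begin{equation}\label{eq:range}
|\cF|\le|\cB|+s
\end{equation}
in each of the following cases:
\begin{itemize}
\item[\rm(i)] $n>2k\ge6$ and $s\le c\binom{n-k-3}{k-2}$;
\item[\rm(ii)] $k\ge C$, $n\ge Ck$ and $s<\binom{n-k-2}{k-2}$.
\end{itemize}
Unless $s=\binom{n-k-2}{k-2}-1$, only the standard families attain equality.
\end{theorem}

For $n\ge64k^2$, part (ii) can also be deduced from the structural results of Frankl and Kupavskii \cite{FK2}.

The range of $s$ in (ii) is exact. Take two $k$-subsets of $[2,k+2]$ and all $k$-sets that contain $1$ and meet $[2,k+2]$. For $s=\binom{n-k-2}{k-2}$ this family is $s$-almost intersecting and has $|\cB|+s+1$ members.

The range in (i) is optimal up to the value of $c$: for every $n>2k\ge6$, the inequality \eqref{eq:range} fails for some $s\le3\binom{n-k-3}{k-2}$. For $n\ge5k/2$ the family just described shows this. For $n<5k/2$ take $\binom{[n-1]}k$ and $s=\binom{n-k-1}k$. Then $s<\binom{n-k-1}{k-1}$, so $|\cB|+s\le\binom{n-1}{k-1}<\binom{n-1}k$. Outside case (ii) we do not determine the exact threshold for $s$.

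The proof in \cite{FK1} bounds $\ell$ by Bollob\'as' theorem and combines this with Frankl's theorem on maximum degree. We instead bound $\ell$ and $\cF_0$ jointly. In Lov\'asz's exterior algebra proof of Bollob\'as' theorem \cite{L1}, each disjoint pair reduces by one the dimension available to $\cF_0$. Shifting and the Kruskal--Katona Theorem turn this into a sharp bound on $|\cF_0|$. (For a related use of the exterior algebra, see Scott and Wilmer \cite{SW2}.) Theorems \ref{th:main}, \ref{th:ell} and \ref{th:s} are proved in Sections \ref{sec:ineq}--\ref{sec:main}. Theorem \ref{th:range} also needs eigenvalues, and is proved in Section~\ref{sec:range}.

\section{Preliminaries}

The following abbreviations are used throughout:
\begin{gather*}
d=n-2k,\qquad N=\binom{2k-1}{k-1},\qquad S=\binom{n-1}{k-1},\\
\lambda=\binom{n-k-1}{k-1},\qquad \mu=\binom{n-k-2}{k-2}.
\end{gather*}
Thus $|\cB|=S-\lambda+1$, $\binom{2k}k=2N$, $\sigma(1)=\lambda$ and $\sigma(N)=S$. A binomial coefficient with negative lower index is $0$.

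Let $\partial^j\cA$ be the family of all sets obtained by deleting $j$ elements from a member of $\cA$.

\begin{theorem}[\cite{Kr,Ka}]\label{th:KK}
Let $\cA$ be a family of $r$-sets with $|\cA|\ge\sum_{i=t}^r\binom{a_i}i$, where $a_r>\dots>a_t\ge t\ge1$. Then $|\partial^j\cA|\ge\sum_{i=t}^r\binom{a_i}{i-j}$ for all $j\ge0$. Equality holds for the first $\sum_{i=t}^r\binom{a_i}i$ sets in the colexicographic order.
\end{theorem}

Vandermonde's identity gives
\begin{equation}\label{eq:vdm}
\sigma(\ell)=\sum_{j\ge0}\binom dj\sum_{i=t}^{k-1}\binom{a_i}{i-j}=\sum_{j\ge0}\binom dj|\partial^j\cC_\ell| .
\end{equation}
The right-hand side counts the $(k-1)$-sets $A\subset[2,n]$ such that $A\cap Y$ lies in a member of $\cC_\ell$. Hence $|\cE_\ell|=S-\sigma(\ell)+2\ell$, as stated in \eqref{eq:ell}.

Bollob\'as' theorem is needed only for its case of equality.

\begin{theorem}[\cite{B}]\label{th:B}
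Let $A_1,\dots,A_m$ and $B_1,\dots,B_m$ be $k$-sets such that $A_i\cap B_j=\emptyset$ if and only if $i=j$. Then $m\le\binom{2k}k$. If $m=\binom{2k}k$, then the $A_i$ are all the $k$-subsets of a $2k$-set.
\end{theorem}

For $i<j$, the \emph{shift} $\sh_{ij}$ of \cite{EKR} acts on a family $\cG$ as follows. A member $G$ with $j\in G$, $i\notin G$ is replaced by $G'=(G\setminus\{j\})\cup\{i\}$, provided that $G'\notin\cG$. All other members are kept. Shifts preserve the size of a family. Finitely many of them produce a \emph{shifted} family, that is, one which is closed under replacing an element by a smaller one.

The last two tools are used only in Section \ref{sec:range}. The first is standard (see \cite{L2,GM}). Let $a+b\le v$ and let $J$ be the disjointness matrix between the $a$-subsets and the $b$-subsets of a $v$-set. The non-zero eigenvalues of $JJ^{T}$ are
\begin{equation}\label{eq:eig}
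\binom{v-a-i}{b-i}\binom{v-b-i}{a-i},\qquad 0\le i\le\min\{a,b\},
\end{equation}
and the eigenspace for $i=0$ consists of the constant functions. For $a=b$, the matrix $J$ is the adjacency matrix of the Kneser graph $K(v,a)$, whose eigenvalues are $(-1)^i\binom{v-a-i}{a-i}$. If $v>2a$, the eigenspace for $i=1$ consists of the functions $F\mapsto\sum_{y\in F}c_y$ with $\sum_y c_y=0$.

The second tool is a weak form of the one-star case of a removal lemma of Das and Tran.

\begin{theorem}[{\cite[Theorem 1.2]{DT}}]\label{th:DT}
There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose that $\cF\subset\binom{[n]}k$ has $(1-\alpha)S$ members and at most $\beta S\lambda$ disjoint pairs, where $0\le\alpha,\beta\le\varepsilon_0d/n$. Then $|\cF(\bar x)|\le S/8$ for some $x\in[n]$.
\end{theorem}

\section{Inequalities for binomial coefficients}\label{sec:ineq}

In this section $m=k-1\ge2$, so that $N=\binom{2m+1}m$. Let $\psi$ be the piecewise linear function on the real interval from $1$ to $N$ with nodes
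\[
\psi\left(\binom am\right)=\binom{a+d}m,\qquad a=m,\dots,2m+1 .
\]

\begin{lemma}\label{le:psi}
The function $\psi$ is concave, and $\sigma(\ell)\ge\psi(\ell)$ for $1\le\ell\le N$.
\end{lemma}

\begin{proof}
Between $\binom am$ and $\binom{a+1}m$ the slope of $\psi$ equals
\[
\delta_a=\binom{a+d}{m-1}\Big/\binom a{m-1}=\prod_{i=0}^{m-2}\Big(1+\frac d{a-i}\Big),
\]
which decreases with $a$. At the nodes $\sigma$ and $\psi$ agree. Let $\ell=\binom am+\ell'$ with $0<\ell'<\binom a{m-1}$, and let $\cA$ consist of the first $\ell'$ members of $\binom{[a]}{m-1}$ in the colexicographic order. Double counting gives $|\partial^j\cA|\ge\ell'\binom a{m-1-j}/\binom a{m-1}$. By Theorem \ref{th:KK} and Vandermonde's identity,
\[
\sigma(\ell)-\binom{a+d}m=\sum_j\binom dj|\partial^j\cA|\ge\ell'\delta_a .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:delta}
We have $3|\cB|<(2N-1)(\delta_m+1)$.
\end{lemma}

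\begin{proof}
Put $h_i=\sum_{a=m}^{2m}\binom ai$. Since $|\cB|=1+\sum_{a=m}^{2m}\binom{a+d}{m-1}$ and $\delta_m=\frac1m\binom{m+d}{m-1}$, Vandermonde's identity gives
\[
|\cB|=N+\sum_{i=0}^{m-2}\binom d{m-1-i}h_i,\qquad
\delta_m+1=2+\frac1m\sum_{i=0}^{m-2}\binom d{m-1-i}\binom mi .
\]
As $3N<2(2N-1)$, it is enough to show that $3mh_i\le(2N-1)\binom mi$ for $0\le i\le m-2$. For $a\ge m$ the ratio $\binom ai/\binom mi$ is non-decreasing in $i$, so we may take $i=m-2$. Here $h_{m-2}=\frac{mN}{m+2}-m$, and the inequality becomes
\[
\frac{6m}{m+2}N-6m\le2(m-1)N-(m-1).
\]
For $m=2$ it reads $18\le19$. For $m\ge3$ it follows from $3m\le(m-1)(m+2)$.
\end{proof}

\begin{lemma}\label{le:mid}
If $s\ge1$ and $2\le\ell<N$, then
\[
S-\sigma(\ell)+2s\ell<\max\{|\cB|+s,\ 2sN\}.
\]
\end{lemma}

\begin{proof}
The function $f(x)=S-\psi(x)+2sx$ is convex, and $f(N)=2sN$. Put $\tau=3/(2N-1)$. By Lemma \ref{le:delta},
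\[
f(2)=|\cB|-(\delta_m+1)+4s<(1-\tau)|\cB|+4s=(1-\tau)(|\cB|+s)+\tau\cdot2sN .
\]
Hence $f(\ell)<\max\{|\cB|+s,2sN\}$ for $2\le\ell<N$, and Lemma \ref{le:psi} applies.
\end{proof}

\begin{lemma}\label{le:comp}
In cases {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem \ref{th:main}, the size of $\cB^+$ is, respectively, larger than, equal to and smaller than $\binom{2k}k$.
\end{lemma}

\begin{proof}
For $k=3$ compare $|\cB^+|=3n-7$ with $20$. For $n=2k+1$ we have $|\cB^+|=\binom{2k}{k-1}-k+2<\binom{2k}k$. Let $k\ge4$. Since $|\cB^+|$ increases with $n$, it remains to check $n=2k+2$. In this case
\[
S=\frac{k(2k+1)}{(k+1)(k+2)}\binom{2k}k\ge\frac65\binom{2k}k,\qquad
\lambda=\binom{k+1}2\le\frac15\binom{2k}3\le\frac15\binom{2k}k,
\]
so $|\cB^+|=S-\lambda+2>\binom{2k}k$.
\end{proof}

\section{The proof of \eqref{eq:ell}}

Given vectors $v_1,\dots,v_n\in\mathbb R^{2k}$ and a set $F=\{i_1<\dots<i_k\}$, put $v_F=v_{i_1}\wedge\dots\wedge v_{i_k}$. This is an element of the $2N$-dimensional space $\bigwedge^k\mathbb R^{2k}$. For $\cG\subset\binom{[n]}k$ define
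\[
\rk\cG=\max_{v_1,\dots,v_n}\ \dim\operatorname{span}\{v_G:G\in\cG\}.
\]
Generic ranks of this kind go back to Kalai \cite{Kal}. The next lemma rests on the known fact that a shift is a limit of linear maps (see \cite{MH,W}). We include a proof.

\begin{lemma}\label{le:shift}
We have $\rk\sh_{ij}(\cG)\le\rk\cG$.
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_n$ attaining $\rk\sh_{ij}(\cG)$. For $\varepsilon>0$ set $v_j=u_i+\varepsilon u_j$ and $v_x=u_x$ for $x\ne j$. Let $W$ be the span of the vectors $v_G$, $G\in\cG$, and consider a set $G\in\cG$.

If $j\notin G$, then $v_G=u_G$. If $i,j\in G$, then $v_G=\varepsilon u_G$. In both cases $u_G\in W$. Otherwise $v_G=\pm u_{G'}+\varepsilon u_G$, where $G'=(G\setminus\{j\})\cup\{i\}$. If $G'\in\cG$, then $u_{G'}\in W$ by the first case, so again $u_G\in W$. If $G'\notin\cG$, then the shift replaces $G$ by $G'$, and $W$ contains $u_{G'}\pm\varepsilon u_G$.

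Thus for every $H\in\sh_{ij}(\cG)$ the space $W$ contains a vector that tends to $u_H$ as $\varepsilon\to0$. Linear independence survives small perturbations, so $\dim W\ge\rk\sh_{ij}(\cG)$ for small~$\varepsilon$.
\end{proof}

\begin{proposition}\label{pr:size}
Let $\cG\subset\binom{[n]}k$ and $1\le\ell\le N$. If $\rk\cG\le N-\ell$, then $|\cG|\le S-\sigma(\ell)$.
\end{proposition}

\begin{proof}
If $\ell=N$, then $\cG$ is empty and $\sigma(\ell)=S$. Let $\ell<N$. By Lemma \ref{le:shift} we may assume that $\cG$ is shifted. Taking a basis for $v_1,\dots,v_{2k}$ shows that $|\cG\cap\binom{[2k]}k|\le\rk\cG$. Therefore the family $\cA=\binom{[2k]}k\setminus\cG$ satisfies
\[
|\cA|\ge N+\ell=\binom{2k-1}k+\sum_{i=t}^{k-1}\binom{a_i}i ,
\]
where $a_{k-1}<2k-1$.

Suppose that $F\in\binom{[n]}k$ and $F\cap[2k]\subset A$ for some $A\in\cA$. Then $A$ arises from $F$ by replacing the elements larger than $2k$ with smaller ones. Since $\cG$ is shifted, $F\notin\cG$. Counting these sets $F$ by means of Theorem \ref{th:KK} and \eqref{eq:vdm}, we obtain
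\begin{align*}
\binom nk-|\cG|&\ge\sum_j\binom dj|\partial^j\cA|\\
&\ge\sum_j\binom dj\left[\binom{2k-1}{k-j}+\sum_{i=t}^{k-1}\binom{a_i}{i-j}\right]=\binom{n-1}k+\sigma(\ell).\qedhere
\end{align*}
\end{proof}

Now let $\cF\subset\binom{[n]}k$ be a family that is not intersecting. Choose $v_1,\dots,v_n$ so that they attain $\rk\cF_0$ and any $2k$ of them are linearly independent. This is possible because each requirement holds outside the zero set of a non-zero polynomial. Identify $\bigwedge^{2k}\mathbb R^{2k}$ with $\mathbb R$. Then $\langle x,y\rangle=x\wedge y$ is a non-degenerate bilinear form on $\bigwedge^k\mathbb R^{2k}$, which is symmetric or skew-symmetric, and
\begin{equation}\label{eq:pattern}
\langle v_F,v_G\rangle\ne0\quad\text{if and only if}\quad F\cap G=\emptyset .
\end{equation}
Let $\rho$ be the rank of the matrix $\Gamma=(\langle v_F,v_G\rangle)_{F,G\in\cF}$.

\begin{proposition}\label{pr:key}
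Put $\ell=\lceil\rho/2\rceil$. Then $1\le\ell\le N$ and $|\cF_0|\le S-\sigma(\ell)$.
\end{proposition}

\begin{proof}
Since $\Gamma\ne0$, we have $\ell\ge1$. Let $W$ and $W_0$ be the spans of the vectors $v_F$ with $F\in\cF$ and $F\in\cF_0$, respectively. By \eqref{eq:pattern}, $W_0\subset W\cap W^\perp$. Hence
\[
\rho=\dim W-\dim(W\cap W^\perp)\le\dim W-\dim W_0 ,
\]
while $\dim W+\dim W_0\le\dim W+\dim W^\perp=2N$. It follows that $2\dim W_0\le2N-\rho$. Thus $\rk\cF_0\le N-\ell$, and Proposition \ref{pr:size} applies.
\end{proof}

Suppose that $\cF$ is almost intersecting with $\ell$ disjoint pairs. By \eqref{eq:pattern}, $\Gamma$ has exactly $2\ell$ non-zero entries, and they lie in distinct rows and distinct columns. So $\rho=2\ell$ and $|\cF|=|\cF_0|+2\ell\le S-\sigma(\ell)+2\ell$. This proves Theorem~\ref{th:ell}.\hfill$\square$

\section{The proof of \eqref{eq:main} and \eqref{eq:s}}\label{sec:main}

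Let $\cF$ be $s$-almost intersecting, and define $\Gamma$, $\rho$ and $\ell=\lceil\rho/2\rceil$ as above. Choose $\rho$ rows that span the row space of $\Gamma$. Every non-zero column has a non-zero entry in one of them, and every row has at most $s$ non-zero entries. Hence $|\cF\setminus\cF_0|\le s\rho$, and Proposition \ref{pr:key} gives
\begin{equation}\label{eq:gen}
|\cF|\le S-\sigma(\ell)+2s\ell .
\end{equation}
There are three cases.
\[
\ell=N.\leqno{\rm(a)}
\]
Here $\cF_0=\emptyset$ by Proposition \ref{pr:key}, and $|\cF|\le2sN$.
\[
2\le\ell<N.\leqno{\rm(b)}
\]
By \eqref{eq:gen} and Lemma \ref{le:mid}, the inequality \eqref{eq:s} holds strictly.
\[
\ell=1.\leqno{\rm(c)}
\]
We adapt the treatment of a single disjoint pair in \cite{FK1}. Fix disjoint sets $P,Q\in\cF$. Let $\cF_P$ and $\cF_Q$ consist of the members of $\cF$ that meet $P$ and $Q$, respectively. Each of these two families omits at most $s$ members of $\cF$.

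Both families are intersecting. Indeed, suppose that $F,G\in\cF_P$ are disjoint. The submatrix of $\Gamma$ with rows $F,G,P$ and columns $G,F,Q$ is then triangular with non-zero diagonal, contrary to $\rho\le2$. The same argument applies to $\cF_Q$.

Assume first that both are stars. Their centres lie in $P$ and in $Q$, so they are distinct, and $|\cF|\le\binom{n-2}{k-2}+2s$. On the other hand,
\[
|\cB|\ge|\cT|=\binom{n-2}{k-2}+2\binom{n-3}{k-2}>2\binom{n-2}{k-2}.
\]
Thus $|\cF|<\frac12(|\cB|+s)+\frac12\cdot3s$, and \eqref{eq:s} holds strictly.

Assume now that, say, $\cF_P$ is not a star. Theorem \ref{th:HM} gives $|\cF|\le|\cB|+s$. Suppose that equality holds and $s<\mu$. Up to isomorphism, $\cF$ is obtained by adding $s$ sets to $\cB$ or, if $k=3$, to $\cT$. For $k=3$, a triple outside $\cT$ misses two elements of $[3]$, so it is disjoint from at least $n-5=\mu$ members of $\cT$. This rules out $\cT$. Next, let $G\notin\cB$ be a $k$-set with $1\notin G$, and pick $x\in[2,k+1]\setminus G$. Exactly $\mu$ members of $\cB$ contain $\{1,x\}$ and miss $G$, so $G\notin\cF$. Hence all the added sets contain $1$, and $\cF$ is standard. This proves Theorem~\ref{th:s}.

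For $s=1$ the inequality \eqref{eq:s} is \eqref{eq:main}, and $\mu\ge k-1>s$. In the case of equality, either $\cF$ is isomorphic to $\cB^+$, or $\cF$ has $\binom{2k}k$ members, each disjoint from exactly one other. In the latter case Theorem \ref{th:B} shows that $\cF$ is isomorphic to $\binom{[2k]}k$. Lemma \ref{le:comp} completes the proof of Theorem~\ref{th:main}.\hfill$\square$

\section{The proof of \eqref{eq:range}}\label{sec:range}

We choose three absolute constants in the following order: a large integer $D$, then $C>D$ large in terms of $D$, and then $c>0$ small in terms of $C$.

If $k<C$, only part (i) has to be proved. Since $\binom{n-k-3}{k-2}\le\mu<|\cB|$ and $c$ is small, we have $s<\mu$ and $s\binom{2k}k<|\cB|$. So Theorem \ref{th:s} applies.

From now on $k\ge C$. Put
\[
\theta=\frac\mu\lambda=\frac{k-1}{n-k-1},\qquad\text{so that}\qquad 1-\theta=\frac d{n-k-1}.
\]
It suffices to treat two cases:
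\[
n\le Dk\quad\text{and}\quad s\le c\binom{n-k-3}{k-2}=\frac{cd\mu}{n-k-2};\leqno{\rm(a)}
\]
\[
n>Dk\quad\text{and}\quad s<\mu.\leqno{\rm(b)}
\]
In case (a), $s\ge1$ forces $d\ge2$. In case (b), $\theta<1/(D-1)$. Therefore in both cases
\begin{equation}\label{eq:hyp}
d\ge2,\qquad s<\mu,\qquad s\le(1-\theta)\lambda/8 .
\end{equation}

We start with a lemma for case (b). The proof of its first part follows an argument of \cite{FK2}.

\begin{lemma}\label{le:deg}
Assume {\rm(b)} and put $M=\binom{n-2}{k-2}$. Suppose that every member of $\cA\subset\binom{[n]}k$ is disjoint from at most $s$ members of $\cA$.
\begin{itemize}
\item[\rm(i)] At most one element $x$ satisfies $|\cA(x)|\ge5M$.
\item[\rm(ii)] If $|\cA|\ge160M$, then $|\cA(x)|\ge|\cA|/32$ for some $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $x$ and $y$ are two such elements. At most $M$ sets contain both, so we can choose $\mathcal X\subset\cA(x)$ and $\mathcal Y\subset\cA(y)$, each consisting of $4M$ subsets of $[n]\setminus\{x,y\}$. The graph $K(n-2,k-1)$ is $\lambda$-regular, and its other eigenvalues are at most $\mu$ in absolute value. Also $M/\binom{n-2}{k-1}=\frac{k-1}{n-k}\ge\theta/2$. By the expander mixing lemma \cite[Corollary 9.2.5]{AS}, the number of disjoint pairs in $\mathcal X\times\mathcal Y$ is at least
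\[
\lambda(4M)^2\Big/\binom{n-2}{k-1}-4M\mu\ge4M\mu>s|\mathcal X| ,
\]
a contradiction.

(ii) Put $p=k/(n-k)<1/(D-1)$ and $\alpha=|\cA|/\binom nk$. Then $\alpha\ge160\frac{k(k-1)}{n(n-1)}\ge4p^2$. Define
\[
z_y=\frac{|\cA(y)|}{|\cA|}-\frac kn,\qquad q=\sum_yz_y^2 .
\]
Note that $\sum_yz_y=0$, and that the average of $\sum_{y\in F}z_y$ over $F\in\cA$ equals~$q$.

We use the uniform probability measure on $\binom{[n]}k$. If $\sum_yc_y=0$, then the function $F\mapsto\sum_{y\in F}c_y$ has squared norm $\frac{k(n-k)}{n(n-1)}\sum_yc_y^2$, and its inner product with the indicator of $\cA$ is $\alpha\sum_yc_yz_y$. So the projection of the indicator onto the space of these functions has squared norm
\[
w=\alpha^2q\,\frac{n(n-1)}{k(n-k)}\le\frac{2\alpha^2q}p .
\]
Let $\Lambda=\binom{n-k}k$. The eigenvalues of $K(n,k)$ for $i=0,1$ are $\Lambda$ and $-p\Lambda$, and the others are at most $\mu\le p^2\Lambda$ in absolute value. Counting disjoint pairs in $\cA$ gives
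\[
p^2\Lambda\alpha\ge s\alpha\ge\Lambda(\alpha^2-pw-p^2\alpha).
\]
Hence $2\alpha^2q\ge\alpha^2-2p^2\alpha\ge\alpha^2/2$, that is, $q\ge1/4$.

Suppose that (ii) is false. Then $|z_y|\le1/32$ for all $y$. Put $t=16\ln(1/p)$. Since $p$ is small, $\frac kn\,te^{t/32}\le16\sqrt p\,\ln(1/p)\le\frac12$. Applying in turn Jensen's inequality on $\cA$, Maclaurin's inequality, and $e^u\le1+u+u^2e^{|u|}$, we get
\[
\alpha e^{tq}\le\binom nk^{-1}\sum_{F\in\binom{[n]}k}\ \prod_{y\in F}e^{tz_y}
\le\Big(\frac1n\sum_ye^{tz_y}\Big)^k\le\exp\Big(\frac kn\,t^2e^{t/32}q\Big)\le e^{tq/2}.
\]
Thus $\alpha\le e^{-t/8}=p^2$, a contradiction.
\end{proof}

Let $\cF$ be $s$-almost intersecting with $|\cF|\ge|\cB|+s$. We may delete members while keeping a disjoint pair. So it is enough to consider
\[
|\cB|+s\le|\cF|\le|\cB|+s+1 ,
\]
and to show that $|\cF|=|\cB|+s$ and that $\cF$ is standard unless $s=\mu-1$. Note that $S-\lambda\le|\cF|\le S$, because $s<\mu<\lambda$.

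\begin{claim}\label{cl:near}
Some element $x$ satisfies $|\cF(\bar x)|\le\min\{1/8,\,D\theta\}\,S$.
\end{claim}

\begin{proof}
In case (a) we apply Theorem \ref{th:DT}. Since $C$ is large,
\[
\alpha\le\frac\lambda S=\prod_{i=1}^{k-1}\Big(1-\frac k{n-i}\Big)\le e^{-(k-1)/D}\le\frac{\varepsilon_0}{Dk}\le\frac{\varepsilon_0d}n .
\]
There are at most $sS$ disjoint pairs, so we may take $\beta=s/\lambda\le3cd/n$. We obtain $|\cF(\bar x)|\le S/8$ for some $x$. This suffices, because $D\theta\ge1/2$.

In case (b), let $p=k/(n-k)$ as before. Since $k$ is large and $p$ is small,
\[
|\cF|\ge\sum_{j=2}^{k+1}\binom{n-j}{k-2}\ge320(1-p)^{320}M\ge160M .
\]
By Lemma \ref{le:deg}(ii), $|\cF(x)|\ge5M$ for some $x$. If $|\cF(\bar x)|\ge160M$, the same statement applied to $\cF(\bar x)$ yields a second such element, contrary to Lemma \ref{le:deg}(i). Hence $|\cF(\bar x)|<160M\le160\,\theta S$, which suffices because $D$ is large.
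\end{proof}

We may assume that $x=1$. Put
\[
\cG=\cF(\bar1),\qquad g=|\cG|,\qquad \cM=\binom{[2,n]}{k-1}\setminus\cF(1).
\]
Since $\cF$ is not intersecting, $g\ge1$. Moreover,
\begin{equation}\label{eq:M}
|\cM|=S-|\cF|+g\le\lambda-s-1+g ,
\end{equation}
with equality only if $|\cF|=|\cB|+s$. For $G\in\cG$ let $\cN(G)=\binom{[2,n]\setminus G}{k-1}$. This family has $\lambda$ members, and all but at most $s$ of them lie in $\cM$. If $|G\setminus G'|=j$, then
\begin{equation}\label{eq:overlap}
|\cN(G)\cap\cN(G')|=\binom{n-k-1-j}{k-1}\le(1-\theta)^j\lambda .
\end{equation}

Suppose first that $\cG\subset\binom Uk$ for some $(k+1)$-set $U\subset[2,n]$. For each $G\in\cG$, the $\mu$ members of $\cN(G)$ that contain the element of $U\setminus G$ belong to no other $\cN(G')$. Hence
\[
|\cM|\ge\lambda-s+(g-1)(\mu-s).
\]
Comparing with \eqref{eq:M}, we see that $|\cF|=|\cB|+s$, and that $g=1$ or $s=\mu-1$. If $g=1$, then $\cM$ consists of $\lambda-s$ members of $\cN(G)$, so $\cF$ is standard.

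It remains to reach a contradiction when no such $U$ exists. In particular, $g\ge2$.

\begin{claim}\label{cl:low}
We have $g\ge\mu/4$.
\end{claim}

\begin{proof}
By \eqref{eq:M} it is enough to show that $|\cM|\ge\lambda-s+\mu/4$. Two members $G,G'\in\cG$ with $|G\setminus G'|=j$ give $|\cM|\ge2(\lambda-s)-(1-\theta)^j\lambda$. In case (a) we use $j\ge1$ and $s\le\mu/2$ to get $|\cM|\ge\lambda-s+\mu/2$.

In case (b) we have $\theta\le1/8$. If some pair has $j\ge2$, then $|\cM|\ge\lambda-s+(1-\theta)\mu$. Otherwise any two members of $\cG$ share $k-1$ elements. Take distinct $G_1,G_2\in\cG$ and a member $G_3\not\subset G_1\cup G_2$. Then $G_i=Z\cup\{x_i\}$ for $i=1,2,3$, where $Z=G_1\cap G_2$. The number of $(k-1)$-subsets of $[2,n]\setminus Z$ containing at most one $x_i$ is
\[
\binom{n-k-3}{k-1}+3\binom{n-k-3}{k-2}=\lambda+\mu-2\binom{n-k-3}{k-3}\ge\lambda+(1-2\theta)\mu .
\]
Each of them misses at least two of the $G_i$, so at most $3s/2$ of them lie in $\cF(1)$. Thus $|\cM|\ge\lambda-s+(\frac12-2\theta)\mu\ge\lambda-s+\mu/4$.
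\end{proof}

Consider the sum
\[
\Sigma=\sum_{G,G'\in\cG}|\cN(G)\cap\cN(G')|=\sum_{A\in\binom{[2,n]}{k-1}}\big|\{G\in\cG:G\cap A=\emptyset\}\big|^2 .
\]
Keep only the terms with $A\in\cM$. The Cauchy--Schwarz inequality and \eqref{eq:M} give
\begin{equation}\label{eq:CS}
g^2(\lambda-s)^2\le(\lambda+g)\,\Sigma .
\end{equation}
We bound $\Sigma$ from above in two ways.

First, apply \eqref{eq:eig} with $v=n-1$, $a=k$ and $b=k-1$. The eigenvalue on the constant functions is $\frac{n-k}k\lambda^2$, and the others are at most $\theta\lambda^2$. Since $\binom{n-1}k=\frac{n-k}kS$ and $\frac k{n-k}\ge\theta$,
\[
\Sigma\le\lambda^2g\left(\theta+\Big(1-\frac{\theta k}{n-k}\Big)\frac gS\right)\le\lambda^2g\left(\theta+2(1-\theta)\frac gS\right).
\]
By \eqref{eq:hyp}, $(1-s/\lambda)^2\ge1-(1-\theta)/4$. So \eqref{eq:CS} and Claim \ref{cl:near} yield
\[
\Big(1-\frac{1-\theta}4\Big)g\le\Big(\theta+\frac{1-\theta}4\Big)g+(2D+1)\theta\lambda .
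\]
With $L=4D+2$ this becomes
\begin{equation}\label{eq:up}
\frac g\lambda\le\frac{L\theta}{1-\theta}.
\end{equation}

Second, for a fixed $G$ there are at most $k^j(n-k-1)^j$ sets $G'\in\cG$ with $|G\setminus G'|=j$. Recall that $(n-k-1)(1-\theta)=d$. Separating the terms with $j<r$ and using \eqref{eq:overlap}, we get
\[
\Sigma\le\lambda g\left(r(kd)^{r-1}+g(1-\theta)^r\right)
\]
for every integer $r\ge1$. Substitute this into \eqref{eq:CS}. Claim \ref{cl:low} gives $1/g+1/\lambda\le5/\mu$, so together with \eqref{eq:up} we obtain
\begin{equation}\label{eq:final}
\Big(1-\frac s\lambda\Big)^2\le\frac{5r(kd)^{r-1}}\mu+\big(1+(L-1)\theta\big)(1-\theta)^{r-1}.
\end{equation}

Put $d_0=2L+8$. If $2\le d<d_0$, take $r=2$. As $\mu\ge\binom k2$ and $1-\theta\le d_0/k$, the right-hand side of \eqref{eq:final} is at most $10kd_0/\binom k2+Ld_0/k$. This is less than $1/2$, because $k\ge C$. But the left-hand side is at least $(7/8)^2$, a contradiction.

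If $d\ge d_0$, take $r=L+3$. Since $(1+(L-1)\theta)(1-\theta)^{L-1}\le1$, the last term of \eqref{eq:final} is at most $(1-\theta)^3$. The left-hand side is at least $(1-\theta)^2$, because $s<\mu$. Hence
\[
n^{-3}\le\theta(1-\theta)^2\le5rn^{2r-2}/\mu ,
\]
that is, $\mu\le5rn^{d_0-1}$. However, both $d$ and $k-2$ are at least $d_0$, so
\[
\mu\ge\binom{n-k-2}{d_0}\ge\Big(\frac n{3d_0}\Big)^{d_0}.
\]
These two bounds are incompatible for $n>2C$. Theorem \ref{th:range} is proved.\hfill$\square$

\end{document}
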